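\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\bv{\mathbf{v}}
\def\bu{\mathbf{u}}
\def\bw{\mathbf{w}}
\def\bW{\mathbf{W}}
\def\eps{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\de}[1]{\,\mathrm{d}#1}
\newcommand{\problem}[1]{(P)_{#1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Strong competition and the half laplacian]{A short proof of uniform H\"older bounds
for strongly competing systems driven by the half laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

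\begin{abstract}
For competition-diffusion systems of the form
\[
(-\Delta)^{1/2}u_i=f_{i,\beta}(u_i)-\beta u_i\sum_{j\neq i}u_j^2,\qquad i=1,\dots,k,
\]
Terracini, Verzini and Zilio showed that uniformly bounded solutions satisfy $\C^{0,\alpha}$
estimates independent of $\beta$, for all $\alpha<1/2$. We give a short proof of their theorem,
which also reaches the endpoint $\alpha=1/2$. It consists of a maximum principle for the product
of two components, a Liouville theorem for a single function, and one blow up.
\end{abstract}
\maketitle

\section{Introduction}

When several densities diffuse in the same region and repel each other, an infinitely strong
repulsion separates their supports and creates a free boundary. The study of this limit starts
from estimates which do not deteriorate as the repulsion grows. A basic example, coming from the
theory of Bose-Einstein condensates, is the system
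\[
(-\Delta)^{s}u_i=f_{i,\beta}(u_i)-\beta u_i\sum_{j\neq i}u_j^2,\qquad i=1,\dots,k,
\]
in the regime $\beta\to+\infty$.

For $s=1$, uniform H\"older bounds of every exponent less than one are due to Noris, Tavares,
Terracini and Verzini \cite{nttv}, who followed the scheme, based on blow up and Liouville
theorems, of Conti, Terracini and Verzini \cite{ctv}. The uniform Lipschitz bound was proved by
Soave and Zilio \cite{sz}. For $s=1/2$, Terracini, Verzini and Zilio \cite{tvz} obtained uniform
bounds of every exponent less than $1/2$, together with the $\C^{0,1/2}$ regularity of the limits.
Other values of $s$ are treated in \cite{tvz2,tz}, and the free boundary is studied in \cite{dt}.

The purpose of this paper is to give a simpler proof of the theorem of \cite{tvz}. As in that
work, we realize the half laplacian as the normal derivative of the harmonic extension (see
\cite{cs}) and state the result in half balls. Points of $\R^{N+1}$ are written $X=(x,y)$, with
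$x\in\R^N$, $N\geq1$. We put $B_r^+=B_r\cap\{y>0\}$, $\partial^+B_r^+=\partial B_r\cap\{y>0\}$ and
$\partial^0B_r^+=B_r\cap\{y=0\}$; on the last set, $\partial_\nu=-\partial_y$. Solutions are
allowed to change sign.

\begin{theorem}[Local uniform H\"older bounds]\label{thm:local}
Let $M,K>0$, and let the functions $f_{i,\beta}$ be continuous, with $|f_{i,\beta}|\leq K$ on
$[-M,M]$. Suppose that $\{\bv_\beta\}_{\beta>0}\subset H^1(B_1^+;\R^k)$ are weak solutions of
\[
\begin{cases}
-\Delta v_i=0 & \text{in }B_1^+\\
\partial_\nu v_i=f_{i,\beta}(v_i)-\beta v_i\sum_{j\neq i}v_j^2 & \text{on }\partial^0B_1^+,
\end{cases}\eqno\problem{\beta}
\]
with $\|\bv_\beta\|_{L^\infty(B_1^+)}\leq M$. Then
\[
\|\bv_\beta\|_{\C^{0,1/2}(\overline{B^+_{1/2}})}\leq C(N,k,M,K).
\]
Moreover, for each $\alpha\in(0,1/2)$ the family is relatively compact in
$H^1(B^+_{1/2})\cap\C^{0,\alpha}(\overline{B^+_{1/2}})$.
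\end{theorem}

This contains \cite[Theorem 1.1]{tvz}, where the bound is in $\C^{0,\alpha}$ with $\alpha<1/2$.
To our knowledge the endpoint is new. It gives at once the conclusion of
\cite[Theorem 1.2]{tvz}, with no further assumption on the reaction terms.

\begin{corollary}[Regularity of limiting profiles]\label{cor:limit}
Every limit of the solutions $\bv_\beta$, along a sequence $\beta\to+\infty$, belongs to
$\C^{0,1/2}(\overline{B^+_{1/2}})$.
\end{corollary}

By scaling, we also recover \cite[Theorem 1.3]{tvz}, again with the endpoint exponent.

\begin{theorem}[Global uniform H\"older bounds]\label{thm:global}
Let $\Omega\subset\R^N$ be a bounded $\C^{1,1}$ domain and let $f_{i,\beta}$ be as above. If
$\bu_\beta\in H^{1/2}(\R^N;\R^k)$ satisfies $\|\bu_\beta\|_{L^\infty(\Omega)}\leq M$ and
\[
\begin{cases}
(-\Delta)^{1/2}u_i=f_{i,\beta}(u_i)-\beta u_i\sum_{j\neq i}u_j^2 & \text{in }\Omega\\
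u_i=0 & \text{in }\R^N\setminus\Omega,
\end{cases}
\]
then $\|\bu_\beta\|_{\C^{0,1/2}(\R^N)}\leq C(\Omega,k,M,K)$.
\end{theorem}

The main obstacle met in \cite{tvz} is that the exponent $\nu^{\mathrm{ACF}}\in(0,1/2]$ in the
fractional version of the Alt-Caffarelli-Friedman formula \cite{acf} was not known; see
\cite{ttv} for the conjecture that it equals $1/2$. The proof there first establishes the theorem
for $\alpha<\nu^{\mathrm{ACF}}$. This takes two formulae of Alt-Caffarelli-Friedman type,
Almgren's formula, and Liouville theorems for segregated profiles, for coexisting ones and for
several linear problems. The resulting compactness is used in a blow down, a dimensional reduction
and a classification of planar cones, and then the blow up is run a second time.

We replace most of this by the pointwise inequality
\begin{equation}\label{eq:intro}
|v_iv_j|\leq C\bigl(y+\beta^{-1/2}\bigr),\qquad i\neq j,
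\end{equation}
which we prove directly, by looking at the maximum of an explicit function of two points. The
inequality has exactly the scaling of $\C^{0,1/2}$. Hence, if the $\C^{0,1/2}$ bound fails, only
one component survives the blow up and the competition energy disappears in the limit. No entire
solution of a system has to be studied. The proof of Theorem \ref{thm:local} takes for granted
only classical facts on harmonic functions and Poisson integrals.

Several of the ideas are borrowed. Doubling the variables and moving the two points by a
reflection is the method of Ishii and Lions \cite{il}, the analytic counterpart of the coupling
in \cite{lr}. It was used in place of a monotonicity formula, for a different free boundary
problem, in \cite{atu}. That a sharp bound of Alt-Caffarelli-Friedman type at finite $\beta$
leads to endpoint estimates was shown, for $s=1$, in \cite{sz}. The blow up scheme and the
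arguments of Sections \ref{sec:liouville} and \ref{sec:approx} are adapted from \cite{nttv,tvz},
and are proved here in full. The new ingredient is the comparison of Section \ref{sec:acf}, which
yields \eqref{eq:intro}.

\tableofcontents

\subsection{Notation and conventions}

We set $B^+=B_1^+$, $\R^{N+1}_+=\{y>0\}$, $u^+=\max\{u,0\}$ and $X^*=(x,-y)$. Integrals in
$\mathrm{d}X$ are taken over $\R^{N+1}_+$, and integrals in $\mathrm{d}x$ over $\{y=0\}$. A vector
field $Y\in\C^1_c(\R^{N+1};\R^{N+1})$ is \emph{tangential} if its last component vanishes on
$\{y=0\}$. For such a field we write
\[
I(v,Y)=\int\bigl(|\nabla v|^2\dive Y-2\nabla v\cdot DY\,\nabla v\bigr)\de X.
\]
A solution of $\problem{\beta}$ is \emph{normalized} if $|\bv|\leq1$ and $|f_{i,\beta}|\leq1$ on
$\R$. In the theorems above we can always reduce to this case, by making $f_{i,\beta}$ constant
on each side of $[-M,M]$ and dividing the solution by $\max\{M,K\}$. This changes $\beta$, which
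is arbitrary anyway.

\begin{remark}[Regularity for fixed $\beta$]\label{rem:regularity}
Let $\bv$ be a bounded solution of $\problem{\beta}$, and let $g=\chi\,\partial_\nu v_i\in
L^\infty(\R^N)$, with $\chi$ a cutoff function. Near a boundary point around which $\chi=1$, the
function $v_i$ differs by an even harmonic function from the single layer potential $V$ given by
\[
\nabla V(X)=-c_N\int_{\R^N}\frac{X-(z,0)}{|X-(z,0)|^{N+1}}\,g(z)\de z
=-P_y*(\mathcal Rg,g)(x).
\]
Here $P_y$ is the Poisson kernel and $\mathcal R$ is the Riesz transform, which is bounded on $L^2$
\cite[Chapter III]{stein}. Therefore, locally, $|\nabla\bv|\leq C(1+|\log y|)$ with $C$ depending on
the solution, and $\bv$ is continuous up to $\partial^0B^+$. Then $g$ is continuous, so that
$\partial_y\bv$ is continuous up to $\partial^0B^+$ and the boundary condition holds pointwise.
Finally, $\bv(\cdot,y)\to\bv(\cdot,0)$ in $H^1_\loc$ as $y\to0$.
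\end{remark}

\section{An Alt-Caffarelli-Friedman type estimate}\label{sec:acf}

In this section we prove inequality \eqref{eq:intro}.

\begin{theorem}\label{thm:product}
There is $C_0=C_0(N)$ such that every normalized solution of $\problem{\beta}$ satisfies
\[
|v_iv_j|\leq C_0\bigl(y+\beta^{-1/2}\bigr)\quad\text{in }\overline{B^+_{3/4}},
\qquad\text{for all }i\neq j.
\]
\end{theorem}

We will compare $v_i(X)v_j(X')$ with the symmetric function
\[
d(X,X')=|X-X'|+|X-X'^*|.
\]
The choice is suggested by the planar profile $v_1=\rho^{1/2}\cos(\vartheta/2)$,
$v_2=\rho^{1/2}\sin(\vartheta/2)$, for which $4v_1(X)v_2(X')=d(X,X')$ whenever $\rho=\rho'$ and
$\vartheta\leq\vartheta'$. We need the following property of $d$.

\begin{lemma}\label{lem:d}
Given $X,X'\in\R^{N+1}_+$, there are an orthogonal map $T$ of $\R^{N+1}$ and a number
$\kappa\geq0$ such that, setting $S_\pm(h)=\sqrt{d(X+h,X'\pm Th)}$, the function $S_+$ is smooth
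near $h=0$ and
\[
S_+(0)\,\Delta S_+(0)=-\kappa^2,\qquad S_-(h)\leq S_-(0)+\kappa|h|+O(|h|^2).
\]
\end{lemma}

\begin{proof}
If $X=X'$, let $T$ be the identity. Then $S_+^2=2(y+h_{N+1})$ and $S_-^2=2y+2|h|+O(|h|^2)$, and
the claim holds with $\kappa^2=1/(2y)$.

Let $X\neq X'$. The vectors $X-X'$ and $X-X'^*$ have the same horizontal component, so they lie in
a two dimensional subspace containing the $y$ axis. We identify it with $\mathbb C$, in such a way
that $*$ becomes complex conjugation, and write
\[
X-X'=Ae^{\im\theta},\qquad X-X'^*=Be^{\im\omega},\qquad\text{where }A,B>0,\quad
A\cos\theta=B\cos\omega.
\]
Decompose $h=e^{\im\theta}z+h^\perp$, with $z\in\mathbb C$ and $h^\perp$ orthogonal to $\mathbb C$.
Let $Th=-e^{\im\theta}\bar z+h^\perp$ be the reflection across $(X-X')^\perp$. For small $h$,
\[
\begin{split}
S_+^2&=A+2\operatorname{Re}z+|Be^{\im\omega}+2z\cos\theta|,\\
S_-^2&=A+|Be^{\im\omega}+2\im z\sin\theta|+O(|h|^2).
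\end{split}
\]
The second line gives the bound on $S_-$, with $\kappa^2=\sin^2\theta/(A+B)$. The first gives, at
$h=0$,
\[
\Delta(S_+^2)=\frac{4\cos^2\theta}{B},\qquad
|\nabla(S_+^2)|^2=4|1+e^{\im\omega}\cos\theta|^2
=4\Bigl(1+\cos^2\theta+\frac{2A}{B}\cos^2\theta\Bigr).
\]
Consequently
\[
S_+\Delta S_+=\frac{\Delta(S_+^2)}{2}-\frac{|\nabla(S_+^2)|^2}{4(A+B)}
=\frac{\cos^2\theta-1}{A+B}=-\kappa^2.\qedhere
\]
\end{proof}

\begin{lemma}[Two-point maximum principle]\label{lem:twopoint}
Let $L,\beta>0$ and $u_1,u_2\in\C(\overline{B^+})\cap\C^2(B^+)$. Assume that, for
$\{i,j\}=\{1,2\}$,
\begin{enumerate}
\item $\Delta u_i>0$ in $B^+$;
\item $u_i\leq L$ in $B^+$ and $u_i\leq Ly$ on $\partial^+B^+$;
\item at the points of $\partial^0B^+$ where $u_i>0$, the derivative $\partial_yu_i$ exists and
$\partial_yu_i>\beta u_i(u_j^+)^2$.
\end{enumerate}
Then, for all $X,X'\in\overline{B^+}$,
\[
G(X,X'):=\sqrt{u_1^+(X)\,u_2^+(X')}\leq L\sqrt{d(X,X')}
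+\Bigl(\frac{200(N+1)L^2}{\beta}\Bigr)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $m$ be the maximum of $G-L\sqrt d$, attained at $(X_0,X_0')$. We may assume $m>0$, so that
$u_1(X_0)>0$ and $u_2(X_0')>0$. Since $d\geq y+y'$, assumption (2) gives
\begin{equation}\label{eq:lateral}
G(X,X')\leq L\sqrt{d(X,X')}\qquad\text{if }|X|=1\text{ or }|X'|=1.
\end{equation}
In particular $|X_0|,|X_0'|<1$.

\textbf{Step 1:} \emph{one of the two points lies on $\{y=0\}$.} If not, take $T$, $\kappa$,
$S_\pm$ from Lemma \ref{lem:d} and put $G_\pm(h)=G(X_0+h,X_0'\pm Th)$. Both functions
$G_\pm-LS_\pm$ have a maximum at $h=0$. At this point, therefore, $|\nabla G_-|\leq L\kappa$ and
$\Delta G_+\leq-L\kappa^2/\sqrt d$. As $G>L\sqrt d$, we obtain
\[
G\,\Delta G_++|\nabla G_-|^2\leq0.
\]
On the other hand, evaluating $u_1$ at $X_0$ and $u_2$ at $X_0'$, we have
\[
2G\,\nabla G_\pm=u_2\nabla u_1\pm u_1T^{t}\nabla u_2,\qquad
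\Delta(G_+^2)=u_2\Delta u_1+u_1\Delta u_2+2\nabla u_1\cdot T^{t}\nabla u_2.
\]
The first identity gives $|\nabla G_+|^2-|\nabla G_-|^2=\nabla u_1\cdot T^{t}\nabla u_2$. Hence
\[
G\,\Delta G_++|\nabla G_-|^2=\tfrac12\Delta(G_+^2)-|\nabla G_+|^2+|\nabla G_-|^2
=\tfrac12(u_2\Delta u_1+u_1\Delta u_2)>0,
\]
a contradiction.

\textbf{Step 2:} \emph{the two points coincide.} By symmetry we may assume $X_0=(x_0,0)$. If
$X_0'\neq X_0$, the function $d(\cdot,X_0')$ is smooth and positive near $X_0$, and even in $y$.
Thus, by (3), $\partial_y(G-L\sqrt d)=\partial_yG>0$ at the maximum point, which is impossible.
So $X_0'=X_0$ and $m^2=u_1(X_0)u_2(X_0)$.

\textbf{Step 3:} \emph{the bound on $m$.} Let
\[
U_i=\frac{u_i}{u_i(X_0)},\qquad \rho=\frac{m^2}{50L^2},\qquad
D=\overline{B^+}\cap\overline{B_\rho(X_0)}.
\]
For $X\in D$ we have $L\sqrt{d(X,X_0)}\leq L\sqrt{2\rho}=m/5$, while
$G(X,X_0)^2=m^2U_1^+(X)$ and $G(X_0,X)^2=m^2U_2^+(X)$. The definition of $m$ then gives
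$U_i\leq36/25<3/2$ in $D$, and \eqref{eq:lateral} gives $U_i\leq1/25$ on $D\cap\{|X|=1\}$. The
harmonic polynomial
\[
\Psi=\rho^{-2}\bigl(|x-x_0|^2-Ny^2+(N+1)\rho y\bigr)
\]
satisfies $\Psi\geq\rho^{-2}|X-X_0|^2$ in $D$. Hence the strictly subharmonic function
$U_1+U_2-\Psi$ equals $2$ at $X_0$, and is less than $2$ where $|X|=1$ or $|X-X_0|=\rho$. Its
maximum over $D$ is therefore attained on $\partial^0B^+\cap B_\rho(X_0)$. At a maximum point
$U_1+U_2\geq2$, so that $U_1,U_2>1/2$, and by (3)
\[
\frac{N+1}{\rho}=\partial_y\Psi\geq\partial_y(U_1+U_2)
\geq\frac\beta8\bigl(u_2(X_0)^2+u_1(X_0)^2\bigr)\geq\frac{\beta m^2}{4}.
\]
This says that $\beta m^4\leq200(N+1)L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
The estimate is trivial for $y\geq1/8$. Given $|x_0|\leq3/4$, the function
$\tilde\bv(X)=\bv((x_0,0)+X/8)$ is a normalized solution of $\problem{\beta/8}$ in $B_2^+$. For
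any choice of the two signs, let
\[
u_1=\pm\tilde v_i+p,\qquad u_2=\pm\tilde v_j+p,\qquad\text{where } p=2y+(N+1)y^2-|x|^2.
\]
We check the assumptions of Lemma \ref{lem:twopoint} for $u_1$, with $L=N+4$ and with $\beta/8$ in
place of $\beta$; the case of $u_2$ is the same. First, $\Delta u_1=2$ and $u_1\leq N+4$. On
$\partial^+B^+$ we have $|x|^2=1-y^2$, whence $u_1\leq2y+(N+2)y^2\leq Ly$. On $\partial^0B^+$ we
have $p\leq0$, whence $\pm\tilde v_i\geq u_1$ and $|\tilde v_j|\geq u_2^+$. Where $u_1>0$, the
boundary condition thus gives
\[
\partial_yu_1\geq2-1+\frac\beta8\,u_1(u_2^+)^2.
\]
We apply the lemma at $X=X'=(0,y)$, $0\leq y\leq1$, where $p\geq0$ and $d=2y$. Choosing the signs
suitably, we find $|\tilde v_i\tilde v_j|(0,y)\leq C(N)(y+\beta^{-1/2})$, as required.
\end{proof}

\begin{remark}
Let $v_1,v_2$ be continuous in $\overline{\R^{N+1}_+}$, positive and harmonic inside, and
homogeneous of degrees $\gamma_1,\gamma_2$. Suppose that, on $\{y=0\}$, $v_1v_2=0$ and
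$\partial_yv_i=0$ where $v_i>0$. If we normalize $v_i\leq1$ in $B^+$, Lemma \ref{lem:twopoint}
applies to $v_i+p$ for every $\beta$. It gives $(v_1v_2)(0,y)\leq Cy$ for small $y$, that is,
$\gamma_1+\gamma_2\geq1$. This is the inequality behind the conjecture mentioned in the
introduction. We will not use it.
\end{remark}

\section{A Liouville type theorem}\label{sec:liouville}

The only nonlinear Liouville theorem we need concerns a single function. As in \cite{nttv,tvz},
the point is that such a function is homogeneous about each of its boundary zeros. We obtain this
from a convexity identity, which is a form of Weiss's monotonicity formula \cite{weiss}.

\begin{proposition}\label{prp:liouville}
Let $w\in H^1_\loc(\overline{\R^{N+1}_+})$ be harmonic in $\R^{N+1}_+$, with
$|w(X)-w(X')|\leq C|X-X'|^{1/2}$ for all $X,X'$. Assume that
\begin{equation}\label{eq:variations}
\int\nabla w\cdot\nabla(w\phi)\de X=0\qquad\text{and}\qquad I(w,Y)=0
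\end{equation}
for every $\phi\in\C^1_c(\R^{N+1})$ and every tangential $Y$. Then $w$ is constant.
\end{proposition}

\begin{proof}
Let $\mathcal Z=\{X\in\R^N\times\{0\}:w(X)=0\}$, and suppose for the moment that $0\in\mathcal Z$.
The functions $w_t(X)=e^{-t/2}w(e^tX)$, $t\in\R$, satisfy \eqref{eq:variations} and are uniformly
bounded in $B^+$. Take $\psi=(1-|X|^2)^+$ and $\phi=\psi^2/4$, so that $\nabla\phi=-\psi X$, and
define
\[
H(t)=\int w_t^2\psi\de X,\qquad
E(t)=\int|\nabla w_t|^2\phi\de X=e^{-Nt}\int|\nabla w|^2\phi(e^{-t}X)\de X.
\]
With this $\phi$ and with $Y=\phi X$, the two identities \eqref{eq:variations} for $w_t$ read
\begin{gather*}
E=\int w_t\,(X\cdot\nabla w_t)\,\psi\de X,\\
\int|\nabla w_t|^2|X|^2\psi\de X=(N-1)E+2\int(X\cdot\nabla w_t)^2\psi\de X.
\end{gather*}
It follows that $H'=2E-H$ and
\[
E'=-NE+\int|\nabla w_t|^2|X|^2\psi\de X=-E+2\int(X\cdot\nabla w_t)^2\psi\de X.
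\]
Therefore
\[
H''=2E'-2E+H=\int\bigl(2X\cdot\nabla w_t-w_t\bigr)^2\psi\de X.
\]
A bounded convex function on $\R$ is constant, so $2X\cdot\nabla w=w$. By translation, every
$X_0\in\mathcal Z$ satisfies
\[
2(X-X_0)\cdot\nabla w=w\qquad\text{in }\R^{N+1}_+.
\]
Conversely, if this holds for a point $X_0\in\R^N\times\{0\}$, then $w$ is $1/2$-homogeneous about
$X_0$, and $X_0\in\mathcal Z$. The condition is affine in $X_0$, hence $\mathcal Z$ is either empty
or an affine subspace.

If $\mathcal Z=\R^N\times\{0\}$, the odd extension of $w$ is harmonic in $\R^{N+1}$. Otherwise
$\mathcal Z$ is empty or has codimension at least two in $\R^{N+1}$, so it is removable for locally
bounded harmonic functions. By approximation we may take $\phi=\zeta/w$ in \eqref{eq:variations},
for any smooth $\zeta$ supported near a boundary point outside $\mathcal Z$. This shows that the
even extension of $w$ is harmonic off $\mathcal Z$, hence in $\R^{N+1}$. In both cases we have an
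entire harmonic function of sublinear growth, which is constant.
\end{proof}

\section{Approximation results}\label{sec:approx}

The two lemmas of this section will allow us to obtain \eqref{eq:variations} for a limit of
solutions. The second one also gives the compactness in $H^1$ claimed in Theorem \ref{thm:local}.

\begin{lemma}[Pohozaev identity]\label{lem:pohozaev}
Let $\bv$ be a bounded solution of $\problem{\beta}$ in $B_R^+$, and let
$F_i(s)=\int_0^sf_{i,\beta}$. For every tangential $Y$ supported in $B_R$,
\[
\sum_iI(v_i,Y)=-\int Q\,\dive_xY\de x,\qquad\text{where }
Q=\beta\sum_{i<j}v_i^2v_j^2-2\sum_iF_i(v_i).
\]
\end{lemma}

\begin{proof}
Since $v_i$ is harmonic, the integrand of $I(v_i,Y)$ is the divergence of
$|\nabla v_i|^2Y-2(Y\cdot\nabla v_i)\nabla v_i$. We integrate over $\{y>\eps\}$ and let $\eps\to0$,
as Remark \ref{rem:regularity} permits. This gives
\[
\sum_iI(v_i,Y)=-2\sum_i\int(Y\cdot\nabla_xv_i)\,\partial_\nu v_i\de x=\int Y\cdot\nabla_xQ\de x,
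\]
and it remains to integrate by parts.
\end{proof}

\begin{lemma}\label{lem:strong}
Let $\bv_n$ be bounded solutions of $\problem{\beta_n}$ in $B_R^+$, with $\beta_n>0$ arbitrary and
reaction terms bounded by $1$. If $\bv_n$ converges uniformly and $\nabla\bv_n$ is bounded in
$L^1(B_R^+)$, then $\bv_n$ converges in $H^1(B_r^+)$ for every $r<R$.
\end{lemma}

\begin{proof}
Let $\eta\in\C_c^\infty(B_R)$ be nonnegative and equal to $1$ in $B_r$. Testing the equation with
$\eta\,v_{i,n}(v_{i,n}^2+\eps)^{-1/2}$, dropping a nonnegative term and letting $\eps\to0$, we get
\[
\int\eta\,\beta_n|v_{i,n}|\sum_{j\neq i}v_{j,n}^2\de x
\leq\int\eta\de x+\int|\nabla\eta||\nabla v_{i,n}|\de X\leq C.
\]
Thus $\int\eta|\partial_\nu v_{i,n}|\de x\leq C$. For $z=v_{i,n}-v_{i,m}$ it follows that
\[
\int\eta|\nabla z|^2\de X=\int\eta z\,\partial_\nu z\de x-\int z\,\nabla\eta\cdot\nabla z\de X
\leq C\|z\|_{L^\infty(B_R^+)},
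\]
which tends to zero as $n,m\to\infty$.
\end{proof}

\section{$\C^{0,1/2}$ uniform bounds}\label{sec:bounds}

All the results of the introduction will follow from a gradient estimate.

\begin{proposition}\label{prp:gradient}
There is $C=C(N,k)$ such that, for every $\beta>0$, every normalized solution of
$\problem{\beta}$ satisfies
\[
\bigl(\tfrac34-|X|\bigr)\,y^{1/2}\,|\nabla\bv(X)|\leq C\qquad\text{in }B^+_{3/4}.
\]
\end{proposition}

\begin{remark}\label{rem:holder}
If $|\nabla v|\leq Ay^{-1/2}$ in $B_R^+$ and $r<R$, then the $\C^{0,1/2}$ seminorm of $v$ in
$\overline{B_r^+}$ is at most $C(r/R)A$. Indeed, let $X,X'\in B_r^+$ and $s=|X-X'|$. If $s<R-r$,
integration along the polygonal line through $X$, $X+(0,s)$, $X'+(0,s)$, $X'$ gives
$|v(X)-v(X')|\leq5As^{1/2}$. For larger $s$ one subdivides the segment from $X$ to $X'$.
\end{remark}

We prove the proposition by contradiction. Suppose that $\bv_n$ are normalized solutions of
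$\problem{\beta_n}$, with reaction terms which may depend on $n$, and that
\[
L_n:=\sup_{B^+_{3/4}}\bigl(\tfrac34-|X|\bigr)\,y^{1/2}\,|\nabla\bv_n|\to\infty.
\]
Each $L_n$ is finite by Remark \ref{rem:regularity}. Choose $X_n=(x_n,r_n)\in B^+_{3/4}$ such that
\[
\delta_n\ell_n\geq L_n/2,\qquad\text{where }\delta_n=\tfrac34-|X_n|,\quad
\ell_n=r_n^{1/2}|\nabla\bv_n(X_n)|.
\]
Then $\ell_n\to\infty$. The interior gradient estimate in $B_{r_n/3}(X_n)$ gives
$\ell_n\leq Cr_n^{-1/2}\leq C/r_n$, so that also $R_n:=\delta_n/(2r_n)\to\infty$. We consider the
blow up sequence
\[
\bw_n(X)=\frac{\bv_n\bigl((x_n,0)+r_nX\bigr)}{\ell_nr_n^{1/2}},\qquad X\in B^+_{R_n}.
\]
The points $(x_n,0)+r_nX$ have norm at most $\frac34-\frac{\delta_n}{2}$, and therefore
\begin{equation}\label{eq:gradw}
|\nabla\bw_n|\leq4y^{-1/2}\quad\text{in }B^+_{R_n},\qquad|\nabla\bw_n(0,1)|=1.
\end{equation}
Moreover $\bw_n$ solves $\problem{\lambda_n}$ in $B^+_{R_n}$, with
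$\lambda_n=\beta_n\ell_n^2r_n^2$ and with reaction terms bounded by $1/\ell_n$. For $i\neq j$,
Theorem \ref{thm:product} becomes
\begin{equation}\label{eq:productw}
|w_{i,n}w_{j,n}|\leq C_0\bigl(\ell_n^{-2}y+\ell_n^{-1}\lambda_n^{-1/2}\bigr),
\end{equation}
and in particular
\begin{equation}\label{eq:energyw}
\lambda_nw_{i,n}^2w_{j,n}^2\leq C_0^2\,\ell_n^{-2}\qquad\text{on }\partial^0B^+_{R_n}.
\end{equation}

By \eqref{eq:gradw} and Remark \ref{rem:holder}, the $\C^{0,1/2}$ seminorms of $\bw_n$ in
$\overline{B^+_{R_n/2}}$ are uniformly bounded. Along a subsequence, $\bw_n-\bw_n(0)$ thus
converges locally uniformly in $\overline{\R^{N+1}_+}$ to a harmonic map $\bW$ with finite global
$\C^{0,1/2}$ seminorm. Since $|\nabla\bW(0,1)|=1$, we may assume that $W_1$ is not constant.

\begin{lemma}\label{lem:one}
Along a further subsequence, $\bw_n\to(w,0,\dots,0)$ locally uniformly in
$\overline{\R^{N+1}_+}$, where $w-W_1$ is constant.
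\end{lemma}

\begin{proof}
Observe first that no subsequence of $\partial_\nu w_{1,n}$ tends to zero locally uniformly on
$\{y=0\}$. Otherwise the even extension of $W_1$ would be a nonconstant entire harmonic function of
sublinear growth.

By \eqref{eq:energyw},
\[
|\partial_\nu w_{1,n}|\leq\frac1{\ell_n}+\frac{kC_0^2}{\ell_n^2\,|w_{1,n}|}.
\]
If $|w_{1,n}(0)|\to\infty$ along a subsequence, then $|w_{1,n}|\to\infty$ locally uniformly, and we
contradict the observation. So we may assume that $w_{1,n}\to w$, with $w-W_1$ constant.

As $w$ is harmonic and not constant, the set $\{w\neq0\}$ is dense. At each of its points
\eqref{eq:productw} shows that
\[
\min\{1,\lambda_n^{1/2}\}\,w_{j,n}\to0\qquad\text{for }j\neq1,
\]
and by equicontinuity the convergence is locally uniform in $\overline{\R^{N+1}_+}$. If
$\lambda_n\leq1$ along a subsequence, this gives $\lambda_nw_{1,n}w_{j,n}^2\to0$ locally uniformly,
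again contradicting the observation. Hence $\lambda_n>1$ for large $n$, and $w_{j,n}\to0$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prp:gradient}]
By \eqref{eq:gradw} and Lemma \ref{lem:strong}, the convergence in Lemma \ref{lem:one} holds also
in $H^1(B_R^+)$, for every $R$. Let $Q_n$ be the function associated with $\bw_n$ in Lemma
\ref{lem:pohozaev}. The $\bw_n$ are locally uniformly bounded and their reaction terms are bounded
by $1/\ell_n$. Hence, by \eqref{eq:energyw}, both $w_{1,n}\partial_\nu w_{1,n}$ and $Q_n$ tend to
zero locally uniformly on $\{y=0\}$. Passing to the limit in
\begin{gather*}
\int\nabla w_{1,n}\cdot\nabla(w_{1,n}\phi)\de X=\int\phi\,w_{1,n}\partial_\nu w_{1,n}\de x,\\
\sum_iI(w_{i,n},Y)=-\int Q_n\dive_xY\de x,
\end{gather*}
we see that $w$ satisfies \eqref{eq:variations}. By Proposition \ref{prp:liouville} it is constant,
a contradiction.
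\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} and Corollary \ref{cor:limit}]
We may assume that the solutions are normalized. Fix $r\in(1/2,3/4)$. By Proposition
\ref{prp:gradient} and Remark \ref{rem:holder}, the norms of $\bv_\beta$ in
$\C^{0,1/2}(\overline{B_r^+})$ and of $\nabla\bv_\beta$ in $L^1(B_r^+)$ are bounded by a constant
depending only on $N$, $k$ and $r$. This proves the estimate. By the Ascoli-Arzel\`a theorem, every
sequence in the family has a subsequence which converges in $\C^{0,\alpha}(\overline{B_r^+})$ for
all $\alpha<1/2$. By Lemma \ref{lem:strong}, it converges in $H^1(B^+_{1/2})$ as well. The
$\C^{0,1/2}$ bound passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We normalize as before and omit the index $\beta$. Let $\tau\geq0$ be the weak solution of
$(-\Delta)^{1/2}\tau=1$ in $\Omega$ which vanishes outside $\Omega$. Since $\Omega$ is a bounded
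Lipschitz domain with the exterior ball condition, $\tau\in\C^{0,1/2}(\R^N)$ by
\cite[Proposition 1.1]{rs}. We test the equation for $\pm u_i-\tau$ with $(\pm u_i-\tau)^+$. The
right hand side is nonpositive where $\pm u_i>0$, so we obtain $|u_i|\leq\tau$. Since
$\int_{\R^N}P_y(z)|z|^{1/2}\de z=Cy^{1/2}$, the harmonic extension $\bv=P_y*\bu$ satisfies
\[
|\bv(x,y)|\leq C\bigl(\dist(x,\R^N\setminus\Omega)+y\bigr)^{1/2}.
\]
Fix $(x,y)\in\R^{N+1}_+$ and let $\delta=\dist(x,\R^N\setminus\Omega)$. If $y\geq\delta/2$, the
interior gradient estimate gives $|\nabla\bv(x,y)|\leq Cy^{-1/2}$. If $y<\delta/2$, consider
$\delta^{-1/2}\bv((x,0)+\delta X)$. This function solves $\problem{\beta\delta^2}$ in $B^+$, it is
bounded by $C$, and its reaction terms are bounded by $(\operatorname{diam}\Omega)^{1/2}$. After
normalization, Proposition \ref{prp:gradient} at the point $(0,y/\delta)$ gives again
$|\nabla\bv(x,y)|\leq Cy^{-1/2}$. We conclude by Remark \ref{rem:holder}, with $R=2r\to\infty$.
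\end{proof}

\end{document}
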